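# Realizations of dimension groups with many traces: optimal size, equal row sums and equal column sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman constructed realizations of size $n+1$, with equal column sums or equal row sums, for simple dimension groups of rank $n$ with a unique trace. We remove the unique trace hypothesis and keep the optimal size. We determine all sizes greater than $n$ at which both properties can hold together. We also show that every dimension group of rank $n$ has a realization of size $\lfloor 3n/2\rfloor$, which is sharp, and we characterize the existence of equal row sum realizations without assuming simplicity.

## 1. Introduction

### Definitions

Dimension groups are countable, and the *rank* of $G$ is $\dim_{\mathbb Q}G\otimes\mathbb Q$. We write $\mathbf 1$ for a column of ones.

A *realization* of $G$ is an order isomorphism $G\cong\varinjlim(A_k:\mathbb Z^{m_k}\to\mathbb Z^{m_{k+1}})$, where the $A_k$ are nonnegative integer matrices. Let $\varphi_k:\mathbb Z^{m_k}\to G$ be the canonical maps. The realization has *size* $m$ if every $m_k=m$. The *width* $w(G)$ is the least size of a realization, or $\infty$ if there is none.

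A *trace* is a nonzero positive homomorphism $\tau:G\to\mathbb R$. It is *rational* if $\tau(G)$ has rank one, and *faithful* if $\ker\tau\cap G^+=\{0\}$. It is *good* if, whenever $b\in G^+$ and $t\in\tau(G)\cap[0,\tau(b)]$, some $a$ with $0\le a\le b$ has $\tau(a)=t$.

A subgroup $H\subseteq G$ is *admissible* if it is noncyclic of rank one, it contains an order unit, and $G/H$ is torsion-free. A realization is

- **ECS** for $\tau$ if $\tau\varphi_k=c_k\mathbf 1^T$ with $c_k>0$, so that each $A_k$ has equal column sums;
- **ERS** for $H$ if each $A_k$ has equal row sums and $H=\bigcup_k\mathbb Z\varphi_k(\mathbf 1)$;
- **ECRS** for $(\tau,H)$ if it is both.

### Previous results

Every dimension group has a realization [EHS]. Handelman [Ha] proved the following; numbers refer to the arXiv version.

1. An ECS realization for $\tau$ exists exactly when $\tau$ is faithful, good and rational (Theorem 6.1). No bound on the size is given.
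2. If $G$ is simple of rank $n$ **with a unique trace**, it has an ERS realization of size $n+1$ for each admissible $H$. If the trace is rational, it has an ECS realization of size $n+1$ (Theorems 4.1 and 7.1).
3. If $G$ is simple **with a unique trace** $\tau$, and $\tau$ is rational, an ECRS realization exists when $\tau(G)$ is $p$-divisible for some prime $p$, or when $|\tau(G)/\tau(H)|\ge\operatorname{rank}G$ (Theorems 11.9 and 11.13).

Høynes [Hø], extending work of Gjerde and Johansen [GJ], obtained ERS realizations for all simple dimension groups with an admissible subgroup. That theorem does not bound the size.

Realizations of size equal to the rank exist for simple groups whose unique trace is not rational ([R1], see [Ma]), and for rational vector spaces [Ti]. They do not exist in general [El, R2, Ma]. I know of no earlier proof that finite rank implies finite width, even for simple groups.

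### New results

**Theorem A.** *Let $G$ be a noncyclic simple dimension group of finite rank $n$, with any number of traces. For every $m>n$, $G$ has*

*(a) a realization of size $m$;*

*(b) an ECS realization of size $m$ for each good rational trace;*

*(c) an ERS realization of size $m$ for each admissible subgroup.*

*The matrices can be taken strictly positive. For each $n\ge2$, the size $n+1$ cannot be lowered in general in any of the three statements.*

**Theorem B.** *Let $G$ be as in Theorem A, let $\tau$ be a good rational trace, and let $H$ be admissible. Normalize $\tau$ and the pure traces $\tau_1,\dots,\tau_d$ at an order unit $u\in H$. Consider the conditions*

- *(E1) $\tau(H)=m\,\tau(G)$;*
- *(E2) $m\tau=m_1\tau_1+\dots+m_d\tau_d$ for some positive integers $m_j$.*

*(a) If an ECRS realization of size $m$ exists, then $m\ge n$, and (E1) and (E2) hold.*

*(b) If $m>n$, these conditions are sufficient.*

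*(c) If $d=1$, an ECRS realization of size $m=n$ exists if and only if (E1) holds and $\dim_{\mathbb F_p}G/pG\le n-2$ for every prime $p\mid n$ with $p\tau(G)=\tau(G)$.*

**Theorem C.** *For every order ideal $I$ of a dimension group $G$, $w(G)=w(I)+w(G/I)$. If $G$ has rank $n$, then $w(G)\le\lfloor3n/2\rfloor$. This bound is attained for every $n$.*

**Theorem D.** *Let $G$ be any dimension group, $H$ an admissible subgroup and $\tau$ a trace.*

*(a) An ERS realization for $H$ exists if and only if $G/(I+H)$ is torsion-free for every order ideal $I$.*

*(b) An ECRS realization for $(\tau,H)$ exists if and only if the condition in (a) holds and $\tau$ is faithful, good and rational.*

*(c) For a dimension group of rank $n$, any ERS or ECS realization can be replaced by one of size at most $2^{n-1}\lfloor3n/2\rfloor$, for the same subgroup or trace.*

Theorem D(a) answers the closing question of [Ha, §12]. Theorem A implies that every simple dimension group is co-rank one ultrasimplicial, a possibility raised and doubted in [Ha, §5]. Section 8 proves this, gives a dynamical consequence, and corrects one assertion of [Ha].

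Two matters remain open here. We do not decide when ECRS size exactly $n$ is possible if $d\ge2$, and we do not claim that the bound in D(c) is sharp.

The method is to factor finite subsets of $G^+$ through $\mathbb Z^m$. For simple groups we first do this over $\mathbb R$. One spare dimension lets us round the real map into $\mathbb R^m$ to a *split* injection into $\mathbb Z^m$. Density then provides a positive map back to $G$.

## 2. Factorizations

Let $F\subseteq G^+$ be finite. A *factorization of $F$ of size $m$* is a pair of homomorphisms
$$\psi:\langle F\rangle\to\mathbb Z^m,\qquad \varphi:\mathbb Z^m\to G$$
such that $\varphi\psi$ is the inclusion, $\psi(F)\subseteq\mathbb Z_+^m$, and $\varphi$ is positive. With $\psi=(f_i)$ and $a_i=\varphi(e_i)$, this says
$$x=\sum_{i=1}^m f_i(x)a_i\quad(x\in\langle F\rangle),\qquad f_i(F)\subseteq\mathbb Z_+,\quad a_i\in G^+ .$$

The factorization has *type C* if the numbers $\tau(a_i)$ are equal and positive. When an admissible $H$ is given, we fix an order unit $u\in H$ and consider only sets $F$ containing $u$. The factorization has *type R* if the integers $f_i(u)$ are equal. Factorizations restrict to subsets, so we may always enlarge $F$.

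The following is a variant of the local criteria in [EHS] and [Ha, §1].

**Lemma 1.** *(a) A realization of size $m$ gives every $F$ a factorization of size $m$. An arbitrary realization gives every $F$ some factorization.*

*(b) Suppose a factorization is chosen for every $F$. Then $G$ has a realization whose maps $\varphi_k$ are among the chosen maps $\varphi$. It is ECS if all the choices have type C, and ERS if they all have type R.*

*Proof.* (a) The free group $\langle F\rangle$ lifts to some level. At a later level the lifts of the elements of $F$ are nonnegative.

(b) Choose recursively $F_1\subseteq F_2\subseteq\cdots$ with union $G^+$, with factorizations $(\psi_k,\varphi_k)$, so that $F_{k+1}$ contains every $\varphi_k(e_i)$. Put $A_k=\psi_{k+1}\varphi_k$. Then $A_k\ge0$, $\varphi_{k+1}A_k=\varphi_k$ and $\ker\varphi_k\subseteq\ker A_k$. The induced map from the limit to $G$ is therefore injective, and it maps the positive cone onto $G^+$. The statement about type C is immediate.

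For type R, write $\psi_k(u)=N_k\mathbf 1$. Then $N_k\varphi_k(\mathbf 1)=u$, so $\varphi_k(\mathbf 1)\in H$ and $N_kA_k\mathbf 1=N_{k+1}\mathbf 1$. If $h\in H\cap\langle F_k\rangle$, then $\psi_k(h)$ is an integer vector proportional to $\mathbf 1$. Hence $h\in\mathbb Z\varphi_k(\mathbf 1)$. ∎

A factorization can be padded with zero terms. Thus $w(G)$ is the supremum over $F$ of the least size of a factorization of $F$.

## 3. Rounding to a split injection

We use a simple form of Legendre's sieve.

**Lemma 2.** *For each $\eta>0$ there is a constant $C_\eta$ with the following property. Let $D\ge1$ be an integer. Forbid at most one residue class modulo each prime dividing $D$, and at most one further integer. Then some integer $t$ with $1\le t\le C_\eta D^\eta$ is not forbidden.*

*Proof.* Let $D$ have $r$ distinct prime factors. By inclusion–exclusion, at least
$$Y\prod_{p\mid D}(1-1/p)-2^r\ \ge\ 2^{-r}Y-2^r$$
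of the integers $1,\dots,Y$ avoid the forbidden classes. For $Y=3\cdot4^r$ this is at least $2$. Finally $4^r=O_\eta(D^\eta)$, because only finitely many primes satisfy $p^\eta<4$. ∎

**Lemma 3.** *Let $1\le n<m$ and $X\ge1$. Let $y_1,\dots,y_n\in\mathbb Z^m$ satisfy $\|y_j\|\le X$ and $\mathbf 1^Ty_1\ne0$. Then there are $v_1,\dots,v_n$, forming part of a basis of $\mathbb Z^m$, with*
$$\mathbf 1^Tv_j=\mathbf 1^Ty_j,\qquad \|v_j-y_j\|=O_m(X^{1/2}).$$
*If $y_1=\mathbf 1$, we may take $v_1=\mathbf 1$.*

*Proof.* We proceed by induction, starting with $v_1=\mathbf 1$ if $y_1=\mathbf 1$. Suppose $v_1,\dots,v_{j-1}$ have been chosen; their norms are $O(X)$. The group $\Gamma=\mathbb Z^m/\langle v_1,\dots,v_{j-1}\rangle$ is free of rank $m-j+1\ge2$. Denote images in $\Gamma$ by bars. We need $\bar v_j\notin p\Gamma$ for every prime $p$.

The vectors $z_i=e_i-e_m$, for $1\le i<m$, have coordinate sum zero. They have two further properties.

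(i) For each prime $p$, some $\bar z_i$ is not in $p\Gamma$. Indeed, the $z_i$ are independent modulo $p$, and $m-1>j-1$.

(ii) The $\bar z_i$ and $\bar y_j$ span $\Gamma\otimes\mathbb Q$. Indeed, $y_1$ has nonzero coordinate sum, and so does $v_1$ if $j>1$.

Renumber the $z_i$ so that $z=z_{m-1}$ has $\bar z\ne0$. Let $D_1=O(X^m)$ be the absolute value of a nonzero maximal minor of $(v_1,\dots,v_{j-1},z)$. If $\bar z\in p\Gamma$, then $p\mid D_1$.

Set $w_0=y_j$. For $i=1,\dots,m-2$, set $w_i=w_{i-1}+t_iz_i$, where we require

- $\bar w_i\notin p\Gamma$ for each prime $p\mid D_1$ with $\bar z_i\notin p\Gamma$;
- $\bar w_i\notin\mathbb Q\bar z$ if $\bar z_i\notin\mathbb Q\bar z$.

These requirements forbid at most one class for $t_i$ modulo each $p\mid D_1$, and at most one further value. By Lemma 2 with $\eta=1/(2m)$, we can take $t_i=O(X^{1/2})$. Put $w=w_{m-2}$.

If $\bar z\in p\Gamma$, then by (i) there is a last index $i\le m-2$ with $\bar z_i\notin p\Gamma$, and $\bar w\equiv\bar w_i\not\equiv0\pmod{p\Gamma}$. So $\bar w$ and $\bar z$ never both lie in $p\Gamma$. Similarly $\bar w\notin\mathbb Q\bar z$: use the last $i$ with $\bar z_i\notin\mathbb Q\bar z$, or use (ii) if there is no such $i$.

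Hence $(v_1,\dots,v_{j-1},w,z)$ has a nonzero maximal minor, of absolute value $D_2=O(X^m)$. If $p\nmid D_2$, then $\bar w+t\bar z\notin p\Gamma$ for all $t$. If $p\mid D_2$, at most one class of $t$ modulo $p$ gives $\bar w+t\bar z\in p\Gamma$. Lemma 2 supplies $t=O(X^{1/2})$ avoiding these classes. Take $v_j=w+tz$. ∎

## 4. Proof of Theorem A and Theorem B(b)

Let $G$ be a noncyclic simple dimension group with order unit $u$. We use these standard facts [EHS, Go]. The traces normalized at $u$ form a Choquet simplex. The image of $G$ is dense in the space of continuous affine functions on it. A nonzero element is positive exactly when its image is strictly positive.

If $G$ has finite rank $n$, it follows that there are $d\le n$ pure normalized traces, and that
$$T=(\tau_1,\dots,\tau_d)^T:G\to\mathbb R^d$$
has dense image. We extend $T$ to a linear surjection on $V=G\otimes\mathbb R$. Every trace has the form $\tau=\ell T$ for a nonzero nonnegative row $\ell$. In this section and the next we assume $u\in F$ and $0\notin F$.

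**Lemma 4 (lifting).** *Let $L\subseteq G$ be finitely generated, and let $\psi:L\to\mathbb Z^m$ be a split injection. Suppose $B$ is a strictly positive real $d\times m$ matrix with $B\psi=T|_L$. Then there is $\varphi:\mathbb Z^m\to G$ with $\varphi\psi=\mathrm{id}_L$ and all $\varphi(e_i)\in G^+\setminus\{0\}$.*

*If moreover $\tau=\ell T$ is good and $\ell B=c\mathbf 1^T$ with $c\in\tau(G)$, we can arrange that $\tau\varphi=c\mathbf 1^T$.*

*Proof.* Write $\mathbb Z^m=\psi(L)\oplus\bigoplus_j\mathbb Zz_j$. Define $\varphi=\psi^{-1}$ on $\psi(L)$. By density, choose $\varphi(z_j)$ with $T\varphi(z_j)$ close to $Bz_j$. Then $T\varphi$ is close to $B$, so it is strictly positive.

For the second statement we also need $\tau\varphi(z_j)=\ell Bz_j$. This number lies in $c\mathbb Z\subseteq\tau(G)$. It therefore suffices to know that $T(\ker\tau)$ is dense in $\ker\ell$. This is due to Bezuglyi and Handelman (see [Ha, §6]); here is the argument.

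Let $y\in\ker\ell$ and $\varepsilon>0$. Choose a nonzero $b\in G^+$ with $\|Tb\|_\infty<\varepsilon$. Choose $g$ with $\|Tg-y\|_\infty<\varepsilon$ and $0<\tau(g)<\tau(b)$. Goodness gives $a$ with $0\le a\le b$ and $\tau(a)=\tau(g)$. Then $g-a\in\ker\tau$ and $\|T(g-a)-y\|_\infty<2\varepsilon$. ∎

**Lemma 5 (real model).** *Let $m_1,\dots,m_d$ be positive integers with sum $m\ge n$. There are an injective linear map $\Psi:V\to\mathbb R^m$ and a strictly positive $d\times m$ matrix $B$ such that*
$$B\Psi=T,\qquad \Psi u=\mathbf 1,\qquad (m_1,\dots,m_d)B=\mathbf 1^T,$$
*and $\Psi x$ is strictly positive for every $x\in F$.*

*Proof.* Divide the $m$ coordinates into blocks of sizes $m_j$. Let $B_0:\mathbb R^m\to\mathbb R^d$ average over each block. Let $D:\mathbb R^d\to\mathbb R^m$ repeat the $j$th coordinate throughout block $j$. Thus $B_0D=I$.

We have $\dim\ker T=n-d\le\dim\ker B_0$ and $u\notin\ker T$. So there is a linear map $E:V\to\ker B_0$ that kills $u$ and is injective on $\ker T$. For $0<\varepsilon<1$ put
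$$P=(1-\varepsilon)I+\frac{\varepsilon}{m}\mathbf 1\mathbf 1^T,\qquad B=B_0P,\qquad \Psi=P^{-1}(DT+\varepsilon E).$$
The three identities hold, and $B$ is strictly positive. If $\Psi x=0$, then $Tx=0$, hence $Ex=0$, hence $x=0$. As $\varepsilon\to0$, $\Psi x$ tends to $DTx$, which is strictly positive for $x\in F$. ∎

### The construction

Fix $m>n$ and $F$. We construct a factorization of size $m$ in four cases at once: plain, type C, type R, and both types (case CR). In case CR we assume (E1) and (E2).

*Step 1: normalization.* Enlarge $F$ so that $L=\langle F\rangle$ has rank $n$. Replace $u$ by the positive generator of $L\cap\mathbb Qu$, adjoin it to $F$, and renormalize the traces at it. This keeps $u$ in $H$, and changes neither the meaning of type R nor (E1) and (E2). Now $L$ has a basis $x_1=u,x_2,\dots,x_n$.

Take $(\Psi,B)$ from Lemma 5. Use the integers $m_j$ of (E2) in case CR, and arbitrary ones otherwise. In case C only, replace $(\Psi,B)$ by $(\Delta\Psi,B\Delta^{-1})$, where $\Delta$ is the diagonal matrix with diagonal $m\ell B$. In cases C and CR we then have
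$$\ell B=\tfrac1m\mathbf 1^T,\qquad\text{and hence}\qquad \mathbf 1^T\Psi=m\tau. \tag{1}$$

*Step 2: the scale.* Let $N$ tend to infinity along a sequence of positive reals, and put $c=1/(mN)$. We require that

- in cases R and CR, $N$ is an integer with $u/N\in H$;
- in cases C and CR, $c\in\tau(G)$ and $\tau(L)\subseteq c\mathbb Z$.

Each requirement can be met, since $H$ and $\tau(G)$ are noncyclic of rank one. In case CR, (E1) says that $m\tau(G)$ is the union of the groups $N^{-1}\mathbb Z$ with $u/N\in H$. So the second requirement holds for all sufficiently divisible $N$ satisfying the first.

*Step 3: rounding.* Choose $y_j\in\mathbb Z^m$ with $y_j=N\Psi x_j+O(1)$. In cases C and CR, (1) shows that $N\Psi x_j$ has the integer coordinate sum $\tau(x_j)/c$, and we round so as to preserve this sum.

In cases R and CR, replace $y_1$ by $\mathbf 1$ and put $x_1'=u/N$. In the other cases put $x_1'=u$. For large $N$, apply Lemma 3 with $X=O(N)$. Define
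$$\psi_N:\ L_N=\langle x_1',x_2,\dots,x_n\rangle\to\mathbb Z^m$$
by sending the displayed basis to $v_1,\dots,v_n$. This is a split injection, and $L\subseteq L_N\subseteq G$.

The linear maps $\Psi_N=\psi_N/N$ on $V$ converge to $\Psi$. So $\psi_N(x)$ is strictly positive for $x\in F$ and large $N$. In cases R and CR, $\psi_N(u)=N\mathbf 1$. In cases C and CR, $\mathbf 1^T\Psi_N=m\tau$.

*Step 4: lifting.* Fix a left inverse $R$ of $\Psi$. For large $N$ put
$$B_N=B+(T-B\Psi_N)(R\Psi_N)^{-1}R .$$
Then $B_N\Psi_N=T$ and $B_N\to B$, so $B_N$ is eventually strictly positive. In cases C and CR,
$$\ell(T-B\Psi_N)=\tau-\tfrac1m\mathbf 1^T\Psi_N=0,$$
and therefore $\ell B_N/N=c\mathbf 1^T$.

Lemma 4, applied to $\psi_N$ and $B_N/N$, gives a factorization of $F$ of size $m$ and of the required type. Lemma 1 now gives the realizations in Theorems A and B(b). The columns of $A_k$ are images under $\psi_{k+1}$ of nonzero elements of $F_{k+1}$, so they are strictly positive.

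### Sharpness

The following is essentially Elliott's example [El]; see also [Ma]. For $n\ge2$, let $G_n=\mathbb Z[1/2]\oplus\mathbb Z^{n-1}$, strictly ordered by the first coordinate $\tau$. The trace $\tau$ is good and rational, and the first summand is admissible. Let $u=(1,0)$, and let $F$ consist of $u$ and the elements $(1,\pm e_j)$.

Any factorization of $F$ has size at least $n$. Suppose one has size $n$. Then the $a_i$ form a basis of a group containing $\mathbb Z\oplus\mathbb Z^{n-1}$. This group is $c\mathbb Z\oplus\mathbb Z^{n-1}$ for some $c>0$, and the $f_i$ are the restrictions of its coordinate functions.

The element $cu$ has nonnegative integer coordinates, and every $\tau(a_i)\ge c$. So $cu$ is one of the $a_i$, say $a_1$. Then $f_2(u)=0$, and the inequalities $f_2(1,\pm e_j)\ge0$ force $f_2=0$. This is a contradiction. Hence $w(G_n)=n+1$, which completes the proof of Theorem A. ∎

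## 5. The rest of Theorem B

### Proof of (a)

Clearly $m\ge n$. We have $\tau(G)=\bigcup c_k\mathbb Z$ and $\tau(H)=\bigcup mc_k\mathbb Z$, which gives (E1).

Take a finitely generated subgroup $L\ni u$ of rank $n$. Lift it to some level, and push forward to get compatible lifts $\psi_k:L\to\mathbb Z^m$. For large $k$ we have $\psi_k(u)=N_k\mathbf 1$, and $mN_kc_k=\tau(u)=1$. Put
$$\Psi_k=\psi_k/N_k:V\to\mathbb R^m,\qquad B_k=N_kT\varphi_k .$$
Then $B_k\ge0$, $B_k\mathbf 1=\mathbf 1$, $\ell B_k=\mathbf 1^T/m$ and $B_k\Psi_k=T$.

For each $x\in G^+$, eventually $\Psi_kx\ge0$. Since $u$ is an order unit and $\Psi_ku=\mathbf 1$, the sequence $\Psi_k$ is bounded. Pass to a subsequence along which $B_k\to B$ and the coordinates of $\Psi_k$ converge. Their limits are normalized traces $\sigma_1,\dots,\sigma_m$, and
$$\tau_j=\sum_iB_{ji}\sigma_i,\qquad \tau=\frac1m\sum_i\sigma_i .$$

The first sum is a convex combination and $\tau_j$ is pure, so $B_{ji}>0$ implies $\sigma_i=\tau_j$. No row of $B$ vanishes, since $B\mathbf 1=\mathbf 1$. No column vanishes, since $\ell B=\mathbf 1^T/m$. Thus every $\sigma_i$ is pure and every pure trace occurs. This is (E2). ∎

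### Proof of (c)

If $n=1$, then $G=H$ and the statement is trivial. Let $n\ge2$, $U=\tau(G)$ and $W=\ker\tau$.

*Necessity.* Suppose $p\mid n$ and $pU=U$. The common row and column sum $c_k/c_{k+1}$ of $A_k$ is then divisible by $p$ for infinitely many $k$. Let $k<l$ be two such indices, and work modulo $p$.

The matrix $A_k$ maps into the hyperplane $\ker\mathbf 1^T$, and every $A_i$ preserves this hyperplane. It contains $\mathbf 1$, which $A_l$ kills. So $A_l\cdots A_k$ has rank at most $n-2$ modulo $p$. Hence $\dim G/pG\le n-2$.

*Sufficiency.* Write $n=\lambda\mu$, where $\mu$ is the part of $n$ made of the primes with $pU=U$. By (E1), $H=\{tu:t\in nU\}$. So $\pi(g)=ng-n\tau(g)u$ defines a homomorphism $G\to W$.

Choose $c_k>0$ with $c_k\mathbb Z$ increasing to $U$. Since $\mu U=U$, there are $g_k\in\mu G$ with $\tau(g_k)=c_k$. The group $W/nW$ is finite, so after passing to a subsequence all the $\pi(g_k)$ are congruent modulo $nW$ to one element $w_0\in\mu W$. Consequently
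$$c_ku+w/n\in G\qquad\text{for all $k$ and all } w\in w_0+nW. \tag{2}$$
If $p\mid\lambda$, then $w_0\notin pW$. Otherwise (2) would give $(n/p)c_ku\in G\cap\mathbb Qu=H$ for every $k$, and then $pU=U$.

Given $F$, put $L=\langle F\rangle$. Choose a finitely generated $\Lambda\subseteq W$ of rank $n-1$ containing
$$W\cap\tfrac1n\bigl(\pi(L)+\mathbb Zw_0\bigr).$$
For $p\mid\mu$ we have $W/pW\cong G/pG$. By hypothesis, $W/\mu W$ is therefore generated by $n-2$ elements. So the map $\Lambda\to W/\mu W$ factors through $\mathbb Z^{n-2}$, and it kills some primitive vector $y$ of $\Lambda$.

The congruences $w\equiv w_0\pmod{\lambda\Lambda}$ and $w\equiv y\pmod{\mu\Lambda}$ define a class in $\Lambda/n\Lambda$ that is nonzero modulo each prime dividing $n$. Such a class contains a primitive vector $w$. This is standard when $\Lambda$ has rank at least two, and trivial when $n=2$. Note that $w-w_0\in\lambda W\cap\mu W=nW$.

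Choose a basis $b_2,\dots,b_n$ of $\Lambda$ with sum $w$. Put $b_1=0$ and
$$a_i=c_ku+w/n-b_i .$$
By (2), the $a_i$ lie in $G$. They have trace $c_k$, so they are positive. They form a basis of $\mathbb Za_1+\Lambda$, and their sum is $nc_ku$.

For large $k$, the number $q=\tau(x)/c_k$ lies in $\mu\mathbb Z$ for every $x\in L$. Then
$$x-qa_1=\frac{\pi(x)-qw_0}{n}-\frac{q(w-w_0)}{n}.$$
The left side is in $W$, and the last term is in $\Lambda$. So the first fraction is in $W$, and hence in $\Lambda$. Thus $x=\sum f_i(x)a_i$ with integer coefficients.

Finally, write $x-\tau(x)u=\sum\varepsilon_i(x)(w/n-b_i)$ with $\sum\varepsilon_i(x)=0$. The $\varepsilon_i(x)$ are unique and independent of $k$, and
$$f_i(x)=\frac{\tau(x)}{nc_k}+\varepsilon_i(x).$$
For large $k$ these numbers are positive for all $x\in F$, and $f_i(u)$ does not depend on $i$. This factorization has both types, so Lemma 1 applies. ∎

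## 6. Proof of Theorem C

Order ideals of dimension groups, and the corresponding quotients, are dimension groups [Go].

*The inequality $w(G)\le w(I)+w(G/I)$.* Given $F$, factor its image in $G/I$. Pull back the functionals and lift the positive generators. This gives $f_i:\langle F\rangle\to\mathbb Z$, nonnegative on $F$, and $a_i\in G^+$, such that
$$\rho(x)=x-\sum_if_i(x)a_i\in I\qquad(x\in\langle F\rangle).$$
We shrink the lifts $a_i$ so that $\rho(F)\subseteq I^+$.

For $x\in F$, choose $e\in I^+$ with $\sum f_i(x)a_i\le x+e$. Regard the left side as a sum of copies of the $a_i$. By Riesz decomposition, each copy splits as $a'+a''$ with $a',a''\ge0$, where the $a'$ sum to at most $x$ and the $a''$ sum to at most $e$. In particular, each $a''$ lies in $I^+$.

Fix $i$, and consider all the $a''$ that come from copies of $a_i$, for all $x\in F$. Each is at most $a_i$, and at most their sum $s_i\in I^+$. Interpolation gives $t_i\ge0$ that lies above all of them and below both $a_i$ and $s_i$. Thus $t_i\in I$, and $a_i-t_i$ is a positive lift lying below every corresponding $a'$.

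After replacing $a_i$ by $a_i-t_i$, we have $\rho(F)\subseteq I^+$. Take a factorization of $\rho(F)$ in $I$, compose its functionals with $\rho$, and adjoin the terms $(f_i,a_i)$. The result is a factorization of $F$ of size at most $w(I)+w(G/I)$.

*The reverse inequality.* Let $F_1\subseteq I^+$ and $F_2\subseteq G^+$ be finite. Enlarge $F_1$ so that $\langle F_1\cup F_2\rangle\cap I=\langle F_1\rangle$. Consider any factorization of $F_1\cup F_2$.

If $a_i\notin I$, then $f_i$ vanishes on $F_1$, because $0\le f_i(x)a_i\le x$ for $x\in F_1$. So the terms with $a_i\in I$ factor $F_1$ in $I$. The remaining terms descend to a factorization of the image of $F_2$ in $G/I$. Hence $w(G)\ge w(I)+w(G/I)$.

*The bound.* A dimension group of rank one is an increasing union of copies of $\mathbb Z$, so it has width one. A simple group of rank $n\ge2$ has width at most $n+1\le3n/2$, by Theorem A. Rank and width are both additive, so induction on the rank gives $w(G)\le3n/2$ in general.

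For equality, take the ordered direct sum of $\lfloor n/2\rfloor$ copies of $G_2$, together with one copy of $\mathbb Z$ if $n$ is odd. ∎

## 7. Proof of Theorem D

Let $h\in\mathbb Z^r$ have positive entries. For nonempty $S\subseteq\{1,\dots,r\}$, put $g_S=\gcd\{h_i:i\in S\}$.

**Lemma 6.** *There is an integer $K=K(h)\ge1$ with the following property. Let $k,N$ be positive integers, and let $y\in\mathbb Z_+^r$ satisfy $h\cdot y=kN$. Suppose some nonempty $S$ has $g_S\mid N$ and $y_i\ge Kk$ for all $i\in S$. Then $y=y^1+\dots+y^k$ with $y^l\in\mathbb Z^r_+$ and $h\cdot y^l=N$.*

*Proof.* Let $h_*=\max h_i$. For each $S$, fix an integer vector $z_S$ supported on $S$ with $h\cdot z_S=g_S$. Put $K=h_*^2\max_S\|z_S\|_\infty$.

Regard $y$ as a collection of coins, with $y_i$ coins of type $i$ and value $h_i$. Write $g=g_S$. Start $k$ piles, each holding $K$ coins of every type in $S$.

The remaining coins have total value divisible by $g$. Any $g$ coins contain a nonempty subset whose value is divisible by $g$. So the remaining coins can be divided into bundles of at most $g$ coins, each with value divisible by $g$. Each bundle has value at most $h_*^2$.

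Add the bundles one at a time, always to a pile of least value. The values of the piles then never differ by more than $h_*^2$. The final values are $N+\delta_l$, where $g\mid\delta_l$, $|\delta_l|\le h_*^2$ and $\sum\delta_l=0$. Subtract $(\delta_l/g)z_S$ from pile $l$. The total is unchanged, each pile has value $N$, and the entries stay nonnegative by the choice of $K$. ∎

The next lemma is the parity argument of Eisenbrand and Shmonin [ES].

**Lemma 7.** *Let $P\subseteq\mathbb Z^s$ lie in a coset of a subgroup of rank at most $n-1$. Suppose $P$ contains every integral midpoint of two of its points. Then every sum of $k$ elements of $P$ is a sum of $k$ elements of $P$ of which at most $2^{n-1}$ are distinct.*

*Proof.* Choose a representation minimizing the sum of the squared Euclidean norms. If more than $2^{n-1}$ distinct elements occur, two of them are congruent modulo $2$. Replacing one copy of each by their midpoint lowers that sum, a contradiction. ∎

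### Necessity in (a)

Take an ERS realization, and suppose $qg\in I+H$ with $q\ge1$. An element of $I^+$ is represented at every late level $k$ by a nonnegative vector. That vector must be supported on $S_k=\{i:\varphi_k(e_i)\in I\}$. So for large $k$ we can write
$$g=\varphi_k(x),\qquad qx=y+t\mathbf 1,$$
with $y$ supported on $S_k$ and $t\in\mathbb Z$.

If $S_k$ contains every index, then $g\in I$. Otherwise $q\mid t$, and $x-(t/q)\mathbf 1$ is supported on $S_k$. In both cases $g\in I+H$.

### Sufficiency in (a)

In factoring a set $F\ni u$, we may assume that every $f_i(u)>0$. Indeed, adjoin to $F$ the elements $Mu-x$ for $x\in F$, with $M$ large. Then $f_i(u)=0$ forces $f_i=0$, and that term can be deleted.

Take such a factorization $(\psi,\varphi)$ of $F$, of size $r$. Put $b_i=\varphi(e_i)$ and $h=\psi(u)$, so that $u=\sum h_ib_i$. Call $S\subseteq\{1,\dots,r\}$ *bad* if it is empty or $u/g_S\notin H$.

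**Claim.** If $S$ is bad, then $\sum_{i\notin S}b_i$ is an order unit.

This is clear for empty $S$. Otherwise let $I$ be the order ideal generated by that sum, and put $g=\sum_{i\in S}(h_i/g_S)b_i$. Then $g_Sg\equiv u\pmod I$. By hypothesis, $g\equiv v\pmod I$ for some $v\in H$. The element $u-g_Sv$ lies in $I\cap H$, and it is nonzero because $S$ is bad. Every nonzero element of $H$ is an order unit up to sign. So $I=G$, which proves the claim.

Choose $M$ such that $M\sum_{i\notin S}b_i\ge u$ for all bad $S$. Take $K=K(h)$ from Lemma 6. Since $H$ is noncyclic, there is an integer $N>rMK$ with $u/N\in H$ that is divisible by $g_S$ for every $S$ that is not bad.

Now take a second factorization, of a finite set containing $F$, the $b_i$, $u/N$, and the elements $M\sum_{i\notin S}b_i-u$ for bad $S$. Let $(f,a)$ be one of its terms; we may again assume $f(u)>0$. Put
$$k=f(u/N),\qquad y_i=f(b_i),\qquad S=\{i:y_i\ge Kk\}.$$
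Then $h\cdot y=kN$. If $S$ were bad, we would have
$$kN=f(u)\le M\sum_{i\notin S}y_i\le MrKk<kN.$$
So $S$ is not bad, and Lemma 6 gives $y=\sum_l y^l$. For $x\in\langle F\rangle$,
$$f(x)=f(\varphi\psi x)=y\cdot\psi(x)=\sum_{l=1}^k y^l\cdot\psi(x).$$
Thus the restriction of $f$ to $\langle F\rangle$ is a sum of functionals $f^1,\dots,f^k$ from the set
$$P_R=\{f'\in\operatorname{Hom}(\langle F\rangle,\mathbb Z):\ f'(u)=N,\ f'(F)\subseteq\mathbb Z_+\}.$$
Replace each term $(f,a)$ by the terms $(f^l,a)$. This gives a factorization of $F$ of type R, and Lemma 1 applies.

### Proof of (b)

Necessity follows from (a) and [Ha, Theorem 6.1(a)].

For sufficiency, start from a factorization of type R, and delete the terms with $a_i=0$. Since $\tau$ is faithful and rational, there is a positive $c\in\tau(G)$ such that every $\tau(a_i)$ is a positive integer multiple of $c$. Repeated use of goodness gives
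$$a_i=\sum_la_{il},\qquad a_{il}\in G^+,\quad \tau(a_{il})=c. \tag{3}$$
The terms $(f_i,a_{il})$ form a factorization of both types.

### Proof of (c)

For ERS, choose the second factorization in the proof of (a) to have size at most $w(G)$. By Lemma 7 applied to $P_R$, we may assume that at most $2^{n-1}$ of the $f^l$ coming from each $f$ are distinct. Combine $q$ equal terms $(f',a)$ into the single term $(f',qa)$. This preserves type R.

For ECS, the trace is faithful, good and rational. Start with any factorization of size at most $w(G)$, and split its nonzero generators as in (3). Apply Lemma 7 to the positive elements of trace $c$ in the group generated by the $a_{il}$. This set contains its integral midpoints because $G$ is unperforated. Combine $q$ equal terms $(f_i,a')$ into $(qf_i,a')$. This preserves type C.

In both cases the size is at most $2^{n-1}w(G)$. Apply Lemma 1 and Theorem C, and telescope to make the size constant. ∎

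## 8. Consequences and examples

Following [Ha], call $G$ *co-rank one ultrasimplicial* if it has a realization in which each $\ker\varphi_k$ has rank at most one. Handelman proved this for simple groups with a unique trace [Ha, Theorem 5.1].

**Corollary 8.** *Every simple dimension group is co-rank one ultrasimplicial.*

*Proof.* The cyclic case is trivial. For finite rank $n$, take a realization of size $n+1$. After finitely many levels are discarded, every $\varphi_k$ has rank $n$.

For infinite rank, take a factorization of $F$ with all $a_i\ne0$. Write $\mathbb Z^m=\Lambda\oplus\bigoplus\mathbb Zz_j$, where $\Lambda$ is the saturation of $\psi(\langle F\rangle)$. Then $\varphi$ is injective on $\Lambda$.

For each $\varepsilon>0$, the elements whose affine images have norm less than $\varepsilon$ generate $G$. To see this, use density to approximate successive points of the segment from $0$ to the image of a given element. These small elements therefore lie in no subgroup of finite rank. By adding such elements to the $\varphi(z_j)$ one at a time, we can make $\varphi$ injective. For small $\varepsilon$ it remains positive. Apply Lemma 1. ∎

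The *topological rank* of a Cantor minimal system is the least bound on the number of vertices per level in a Bratteli–Vershik model.

**Corollary 9.** *A Cantor minimal system is strongly orbit equivalent to one of finite topological rank if and only if its dimension group $G$ has finite rank $n$. The least topological rank in its class is then $n$ or $n+1$. If moreover $n\ge2$ and $G\cap\mathbb Q[1]$ is noncyclic, the class contains a Toeplitz subshift of topological rank at most $n+1$.*

*Proof.* The unital dimension group is a complete invariant of strong orbit equivalence [GPS], and it is computed by any Bratteli–Vershik model [HPS]. So every system in the class has topological rank at least $\operatorname{rank}G$.

Theorem A gives a diagram for $(G,[1])$ with $n+1$ vertices per level and strictly positive matrices. Order the edges into each vertex according to their sources. This ordering is proper, and its Vershik system lies in the class.

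For the last statement, use Theorem A(c) with $H=G\cap\mathbb Q[1]$. The diagram then has the equal path number property. Since $n\ge2$, the system is not an odometer. A system of finite topological rank that is not an odometer is expansive [DM]. An expansive Bratteli–Vershik system with the equal path number property is Toeplitz [GJ]. ∎

**Example 10 (condition (E2) is a real obstruction).** Give $G=\mathbb Z[1/2]^2$ the strict ordering. Let $H$ be the diagonal, and let $\tau$ be the first coordinate, which is a good trace. There are ECS and ERS realizations of size $3$, and there is an ECRS realization by Theorem D. Condition (E1) holds whenever $m$ is a power of $2$. But (E2) never holds, so no ECRS realization has bounded size.

**Example 11 (admissibility does not suffice without simplicity).** Give $G=\mathbb Z[1/2]\oplus\mathbb Z[1/6]$ the coordinatewise ordering, and let $H$ be the diagonal copy of $\mathbb Z[1/2]$. Then $H$ is admissible. If $I$ is the first summand, $G/(I+H)\cong\mathbb Z[1/6]/\mathbb Z[1/2]$ has torsion. So there is no ERS realization for $H$.

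**Example 12 (a correction).** Suppose $G$ is simple with a unique trace $\tau$, which is rational, and $\tau(G)$ is $p$-divisible for no prime $p$. Theorem 11.9 of the arXiv version of [Ha] asserts that any ECRS realization forces $\operatorname{rank}G\le|\tau(G)/\tau(H)|$. This is true for realizations of bounded size, but Theorem D(b) shows that it fails for unbounded ones.

For an explicit example, let $p_1<p_2<\cdots$ be the odd primes. In $\mathbb Z^{p_k}$ put $y_k=e_1-e_2$ and $z_k=e_1-e_3$. The $p_{k+1}\times p_k$ matrix
$$A_k=\mathbf 1\mathbf 1^T+y_{k+1}z_k^T$$
is nonnegative, with row sums $p_k$ and column sums $p_{k+1}$. It sends $\mathbf 1$ to $p_k\mathbf 1$ and $y_k$ to $y_{k+1}$, and its image lies in $\mathbb Z\mathbf 1+\mathbb Zy_{k+1}$.

The limit is therefore $U\oplus\mathbb Z$, strictly ordered by the first coordinate, where $U=\bigcup_k(p_1\cdots p_k)^{-1}\mathbb Z$. Here $H=U$, so $|\tau(G)/\tau(H)|=1$, while $G$ has rank $2$.
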